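# Restricted Weyl groups from a single composition operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof that the restricted Weyl group of a graph C\*-algebra is the group of homeomorphisms of the path space that, together with their inverses, eventually commute with the shift. This is Komura's answer to a question of Conti, Hong and Szymański. The proof uses only the matrix of the operator ξ ↦ ξ∘T on ℓ²(X). It needs fewer hypotheses and applies unchanged to local homeomorphisms of compact spaces. An independent final section gives short proofs of Komura's general groupoid theorems.

## 1. The theorem and its history

For subalgebras B, B′ of a C\*-algebra A, let Aut(A;B) and Aut(A;B,B′) be the groups of automorphisms mapping each listed subalgebra onto itself. Let Aut_B(A) be the group fixing B pointwise.

Let X be a nonempty compact Hausdorff space and T: X → X a local homeomorphism, not necessarily onto. Assume T is *topologically free*: {x : Tᵐx = Tⁿx} has empty interior for m ≠ n. Let A be the Deaconu–Renault C\*-algebra of T, let D = C(X) be its diagonal, γ its gauge action, and F = A^γ its core.

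The main example is the shift on the infinite path space of a finite graph E without sinks in which every cycle has an exit. There A = C\*(E).

Each α ∈ Aut(A;D) determines a homeomorphism h_α of X by α(f) = f∘h_α⁻¹. Let 𝔄 be the set of homeomorphisms h of X such that both h and h⁻¹ have the property

$$T^{m+1}h=T^m hT\quad\text{for some }m\ge 0. \tag{P}$$

**Theorem 1.** *Suppose F has trivial centre. Then Aut_D(A) ⊂ Aut(A;D,F), and α ↦ h_α induces an isomorphism of the restricted Weyl group*

$$\operatorname{Aut}(A;D,F)/\operatorname{Aut}_D(A)\;\cong\;\mathfrak A .$$

*Moreover, every element of Aut(A;D,F) commutes with γ.*

### Previous results

Cuntz [Cu] posed the problem for O_n, and Conti, Hong and Szymański solved it in [CHS1]. For graphs as above that also have no sources, they proved that the map in Theorem 1 is an embedding into 𝔄 [CHS2, Theorem 4.13]. They asked whether it is onto.

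Komura gave the affirmative answer [Ko, Corollary 5.5.5]. He also treated local homeomorphisms [Ko, Corollary 5.4.7], assuming that tail equivalence is topologically transitive and that T maps a proper clopen subset bijectively onto X. His proof has five stages:

1. reconstruction of groupoid automorphisms from C\*-automorphisms [Re, Mt, Ko2];
2. a factorization lemma for cocycles;
3. the correspondence between groupoid isomorphisms and continuous orbit equivalences;
4. a finiteness argument excluding a reversal of the grading;
5. graph combinatorics to verify the hypotheses.

The last stage has a gap; see Example A below.

The shortest route I know through the literature combines [CHS2, Theorem 4.13] with the proof of [CR, Theorem 4.1]. The former concludes an analysis of the normalizer of the core and of core-preserving automorphisms. The latter lifts an eventual conjugacy through the groupoid model. Matsumoto [Ma2] has closely related results for irreducible Cuntz–Krieger algebras, based on continuous orbit equivalence.

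### What is new

The proof in Section 3 uses none of the five stages and no description of normalizers. It rests on three short observations.

- One norm approximation, with error less than 1, gives the dynamical identity with a uniform exponent (Step 3).
- A reversal of the grading would produce nonconstant central functions in F (Step 4).
- A one-line formula lifts each h ∈ 𝔄 (Step 5).

The theorem is also stronger. Sources are allowed, the clopen-set hypothesis disappears, and transitivity is weakened to triviality of the centre.

Steps 1 and 2 adapt known arguments [Cu; CHS2, Propositions 3.2 and 4.4; Ma2]. Implementing h by a unitary on ℓ²(X) is an idea I take from [Ma1].

## 2. The operator K

Let D = C(X) act on ℓ²(X) by multiplication, and put Kξ = ξ∘T. This operator is bounded because the fibres of T have bounded size. We use two standard facts.

**Fact 1.** A is faithfully represented on ℓ²(X) as C\*(D,K). The gauge action is given by γ_z(f) = f for f ∈ D and γ_z(K) = zK.

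**Fact 2.** D is maximal abelian in A.

For graphs, K = Σ_e S_e, Fact 1 is the Cuntz–Krieger uniqueness theorem [Ra], and Fact 2 is [HPP, Theorem 5.2]. For surjective T see [CS, Theorem 6]. In general see [Si, 10.2.7, 10.2.8, 11.1.14]; the isotropy groups are abelian, so the representation on ℓ²(X) is defined on the reduced algebra. Neither fact uses the hypothesis on the centre.

Write a(x,y) for the matrix entries of an operator a. Thus K(x,y) is 1 if y = Tx and 0 otherwise. Matrix multiplication gives the following relations (compare [EV]). For f ∈ D,

$$Kf=(f\circ T)K,\qquad K^*fK=\Big(y\mapsto\sum_{Tx=y}f(x)\Big)\in D. \tag{1}$$

For each m, choose finitely many p_i ≥ 0 in D with Σp_i² = 1 and Tᵐ injective on each set {p_i > 0}. Then

$$\sum_i p_iK^mK^{*m}p_i=1. \tag{2}$$

For graphs, take the indicator functions of the cylinders of length m. Then (2) reads Σ_{|μ|=m} S_μS_μ\* = 1.

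By (1), the *monomials* fKᵐK\*ⁿf′, with f, f′ ∈ D, span a dense subalgebra of A. Their entries satisfy

$$(fK^mK^{*n}f')(x,y)=0\quad\text{unless }T^mx=T^ny. \tag{3}$$

Say that a has *degree k* if γ_z(a) = zᵏa for all z. Averaging over the circle shows that such an a is a limit of finite sums of monomials with m − n = k.

Finally, if α ∈ Aut(A;D) and α(K) has degree 1, then α commutes with γ on the generators. Hence α commutes with γ and preserves F.

## 3. Proof of Theorem 1

**Step 1. Automorphisms fixing D or F.** Let B be D or F, and let β ∈ Aut_B(A). Take (2) with m = 1 and put

$$S_i=p_iK,\qquad u=\sum_i\beta(S_i)S_i^*.$$

For b ∈ B we have S_i\*bK ∈ B, so

$$ubK=\sum_i\beta(S_iS_i^*bK)=b\,\beta(K).$$

In particular β(K) = uK, and ubS_i = bp_iβ(K) = buS_i. Multiplying by S_i\* and summing gives ub = bu. Hence u ∈ D by Fact 2.

If B = D, then β(K) = uK has degree 1. This proves Aut_D(A) ⊂ Aut(A;D,F).

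If B = F, then u is central in F and so is a scalar. It has modulus one because β is isometric. Thus β = γ_u.

**Step 2. The degree of α(K).** Let α ∈ Aut(A;D,F). The automorphism α⁻¹γ_zα fixes F pointwise, so it equals γ_{θ(z)} by Step 1. The map θ: 𝕋 → 𝕋 is a continuous injective homomorphism, so θ(z) = z^ε with ε = ±1. Thus a = α(K) has degree ε.

**Step 3. The matrix of α(K).** Put h = h_α and R = hTh⁻¹. Applying α to (1) gives af = (f∘R)a for all f ∈ D. Hence a(x,y) = 0 unless y = Rx. Now apply α to (2) with m = 1 and read the (x,x) entry:

$$1=(aa^*)(x,x)=|a(x,Rx)|^2 .$$

Choose a finite sum b of monomials of degree ε with ‖a − b‖ < 1. Then b(x,Rx) ≠ 0 for every x. By (3), each x satisfies T^{n+ε}x = TⁿRx for one of the finitely many exponents n occurring in b. Taking m ≥ 1 larger than all of them gives T^{m+ε} = TᵐR, that is,

$$T^{m+\varepsilon}h=T^mhT. \tag{4}$$

**Step 4. The sign is +1.** Suppose ε = −1, and put q = T^{m−1}h. Then (4) says q = TqT, so q = TⁿqTⁿ for all n. Consequently Tⁿx = Tⁿy implies qx = qy.

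By (3), for every f ∈ D the function f∘q commutes with all monomials of degree 0. It is therefore central in F, hence constant. So q is constant, and so is T^{m−1} = qh⁻¹. This gives Tᵐ = T^{m−1}, contradicting topological freeness.

Thus ε = 1, so α commutes with γ and h satisfies (P). The same applies to α⁻¹, so h ∈ 𝔄.

**Step 5. Every h ∈ 𝔄 occurs.** Define a unitary by Uξ = ξ∘h⁻¹, and put R = hTh⁻¹. Then UfU\* = f∘h⁻¹ and UKU\* = K_R, where K_Rξ = ξ∘R. Property (P) says TᵐR = T^{m+1}, so K_RKᵐ = K^{m+1}. Multiply (2) on the left by K_R:

$$K_R=\sum_i(p_i\circ R)\,K^{m+1}K^{*m}p_i .$$

So UKU\* lies in A and has degree 1. Hence UAU\* ⊂ A, and the same argument for h⁻¹ gives equality. Therefore Ad U lies in Aut(A;D,F) and induces h.

The homomorphism α ↦ h_α thus has image 𝔄, and its kernel is Aut_D(A). ∎

## 4. Complements

**The groupoid formulation.** Komura's two corollaries also mention a third group, which is now easy to identify. The Deaconu–Renault groupoid G is the union of the clopen sets

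$$Z_{k,l}=\{(x,k-l,y):T^kx=T^ly\},$$

each topologized as a subset of X × X. Put σ(x,n,y) = n. Then A = C\*_r(G), γ_z is pointwise multiplication by z^σ, and F = C\*_r(ker σ).

**Corollary.** *Under the hypothesis of Theorem 1, the automorphisms of G preserving ker σ are exactly the maps (x,n,y) ↦ (hx,n,hy) with h ∈ 𝔄.*

*Proof.* If Φ preserves ker σ, then a ↦ a∘Φ⁻¹ lies in Aut(A;D,F). By Theorem 1, σΦ = σ and h = Φ|_X ∈ 𝔄, so Φ has the stated form.

Conversely, (P) iterates to T^{m+k}h = TᵐhTᵏ. So the stated map is a homomorphism sending Z_{k,l} continuously into Z_{m+k,m+l}. Its inverse comes from h⁻¹. ∎

**The hypothesis on the centre.** Call x and y *tail equivalent* if Tⁿx = Tⁿy for some n, that is, if (KⁿK\*ⁿ)(x,y) ≠ 0 for some n. By Fact 2 and (3), the centre of F consists of the continuous functions that are constant on tail classes. It is therefore trivial whenever tail equivalence is topologically transitive. So Theorem 1 and the Corollary contain [Ko, Corollaries 5.4.7 and 5.5.5] in full.

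**Example A: trivial centre does not imply transitivity.** Take vertices u, v, w, with one loop ℓ at u, two loops at each of v and w, and edges u → v and u → w. There are no sinks or sources, and every cycle has an exit.

Let f be continuous and constant on tail classes. Tail classes are dense in the full 2-shift, so f has one value on all paths that reach v and one value on all paths that reach w. Both kinds of path accumulate at ℓ^∞, so f is constant. Yet no path starting at v is tail equivalent to one starting at w.

Thus [Ko, Proposition 5.5.4], which deduces transitivity from triviality of the relative commutant of F, fails as stated. Theorem 1 covers this graph.

**Example B: the hypothesis cannot be dropped.** Take one edge e: v → w and two edges w → v. By parity, F = P_vFP_v ⊕ P_wFP_w. So the unitary S_e + S_e\* normalizes both D and F. The induced homeomorphism exchanges x and ex for every path x starting at w. Property (P), evaluated at ex, would give T^{m+1}x = T^{m−1}x for all such x and some m ≥ 1, which is false.

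## 5. The general groupoid theorems

This section is not needed for Theorem 1. It proves the other main results of [Ko], namely Theorems 3.1.9 and 3.1.14 and Corollaries 4.2.4 and 4.2.9. There all four are derived from the reconstruction theorem. Here the first three avoid it, and the second no longer assumes effectiveness. For the fourth we prove the reconstruction that is needed.

Let G be a locally compact Hausdorff étale groupoid with unit space X and source and range maps d, r. Put A = C\*_r(G) and D = C₀(X). We use these standard facts [Si]:

- A embeds contractively in C₀(G), with the usual convolution formulas.
- Functions supported in open bisections span C_c(G).
- D is maximal abelian if G is *effective*, meaning that the interior of the isotropy is X.

For an open bisection V put θ_V = r∘(d|_V)⁻¹. Give Aut(A) the point-norm topology. As in [Ko], topologize Aut(G) by the embedding Φ ↦ Φ_\*, where Φ_\*a = a∘Φ⁻¹.

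**Theorem 2.**

(a) *Let G be effective. The centralizer of Aut_D(A) in Aut(A) lies in Aut(A;D). If d(G∖X) is dense in X, then Aut_D(A) is a maximal abelian subgroup of Aut(A).*

(b) *Let G be expansive: some finite family of compact open bisections generates an inverse semigroup that is a basis of G. Then Aut(A;D)/Aut_D(A) is countable and discrete.*

*For (c) and (d), let G be effective and let σ: G → Γ be a continuous cocycle onto a discrete group. Assume H = ker σ is topologically transitive: any two nonempty open subsets of X are joined by an arrow of H. Then, as topological groups:*

(c) $\operatorname{Aut}_{C_r^*(H)}(A)\cong\operatorname{Hom}(\Gamma,\mathbb T)=\widehat{\Gamma^{\rm ab}}$.

(d) $\operatorname{Aut}(A;D,C_r^*(H))/\operatorname{Aut}_D(A)\cong\{\Phi\in\operatorname{Aut}(G):\sigma\Phi=\tau\sigma\text{ for some }\tau\in\operatorname{Aut}(\Gamma)\}$.

We first record an identity. For e ∈ C_c(V) and real f ∈ D, choose a real f′ ∈ D equal to f∘θ_V on d(supp e). Then

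$$fe=ef',\qquad e^*f=f'e^*. \tag{5}$$

The next lemma is known [Mt, Ko2]. The argument of Step 1 proves it directly.

**Lemma 3.** *If G is effective, Aut_D(A) consists of the pointwise multiplications by continuous cocycles c: G → 𝕋.*

*Proof.* Multiplication by c is unitarily implemented in each regular representation, so it lies in Aut_D(A).

Conversely, let β ∈ Aut_D(A) and e ∈ C_c(V). By (5), u = β(e)e\* commutes with D, so u ∈ D. If a ∈ C_c(G) is supported where e = 1, then a = e(e\*a) with e\*a ∈ D, so β(a) = ua. Thus near each arrow β is pointwise multiplication by a continuous function. These functions agree on overlaps and define c.

Testing on functions supported in bisections shows that c is multiplicative, that c(g⁻¹) is the complex conjugate of c(g), and that c = 1 on X. ∎

**Proof of (a).** We use inner automorphisms, as in [CHS2, Proposition 3.3]. Let α centralize Aut_D(A), and let f ∈ D be real. Then Ad e^{itα(f)} = Ad e^{itf} for all real t. Differentiating shows that α(f) − f is central, so it lies in D. The same holds for α⁻¹. Hence α(D) = D, and α(f) = f∘k for a homeomorphism k.

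If an arrow joins x and y, centrality gives

$$f(kx)+f(y)=f(ky)+f(x)\quad\text{for all }f\in D.$$

When x ≠ y this forces kx = x. Under the density hypothesis such x are dense. Indeed, for nonempty open O ⊂ X, the set d⁻¹(O)∖X is nonempty and open, so it is not contained in the isotropy. Hence k = id and α ∈ Aut_D(A). This group is abelian by Lemma 3. ∎

**Proof of (b).** We adapt [CHS2, Proposition 3.5]. Take the finite family to be closed under inverses. Suppose α ∈ Aut(A;D) satisfies ‖α(1_V) − 1_V‖ < 1/2 for each member V.

Let p be 1 or a projection in D fixed by α. Then q = 1_V p 1_V\* and α(q) are projections in D at distance less than 1, so they are equal. By induction, α fixes 1_{r(W)} for every product W of members of the family. These projections generate D.

Thus Aut_D(A) is open in Aut(A;D). It has countably many cosets because A is separable, which makes Aut(A;D) second countable. ∎

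The next lemma and the idea of its proof are Komura's [Ko, Lemma 4.2.1].

**Lemma 4.** *Let σ and H be as in (c). A continuous cocycle c from G to a Hausdorff group that is trivial on H equals τσ for a homomorphism τ.*

*Proof.* Let g, g′ ∈ σ⁻¹(s). If gηg′⁻¹ is defined for some η ∈ H, then it lies in H, so c(g) = c(g′). By transitivity such pairs are dense in σ⁻¹(s) × σ⁻¹(s). So c has a constant value τ(s) on σ⁻¹(s).

Transitivity also gives a product gηg′ with σ(g) = s, η ∈ H and σ(g′) = t. Hence τ(st) = τ(s)τ(t). ∎

**Proof of (c).** By Lemmas 3 and 4, the automorphisms fixing C\*_r(H) are the multiplications by χ∘σ with χ ∈ Hom(Γ,𝕋). The parametrization by χ is injective and continuous, as one checks on each C_c(σ⁻¹(s)). It is a homeomorphism because Hom(Γ,𝕋) is compact. ∎

The last lemma is the reconstruction theorem of [Re, Mt, Ko2]. Its proof parallels Step 3.

**Lemma 5.** *Let G be effective and α ∈ Aut(A;D). Then h = h_α extends uniquely to Φ_α ∈ Aut(G), and α(a)∘Φ_α = c·a for a continuous cocycle c: G → 𝕋.*

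*Proof.* An arrow g ∈ V is determined by the germ of θ_V at d(g). Indeed, if θ_V = θ_W on an open set O, then W⁻¹VO is an open subset of the isotropy, so it consists of units. Any extension of h must conjugate germs by h, which proves uniqueness.

Given g ∈ V, choose e ∈ C_c(V) with e(g) ≠ 0, and put b = α(e). Then

$$\sum_{d(\eta)=h(d(g))}|b(\eta)|^2=(b^*b)(h(d(g)))=|e(g)|^2 .$$

So b(g′) ≠ 0 for some g′ with source h(d(g)). Applying α to (5) gives f(h⁻¹r(η)) = f′(h⁻¹d(η)) whenever b(η) ≠ 0. Hence a small bisection W around g′ satisfies θ_W = hθ_Vh⁻¹ on d(W).

Conjugation of germs by h therefore defines a homomorphism Φ_α: G → G. Near g it equals (d|_W)⁻¹∘h∘d, so it is continuous. Its inverse comes from α⁻¹. Finally, apply Lemma 3 to (Φ_α)_\*⁻¹α. ∎

**Proof of (d).** Elements of C\*_r(H) vanish off H. So by Lemma 5, α preserves C\*_r(H) exactly when Φ_α(H) = H. By Lemma 4, applied to σΦ and σΦ⁻¹, the condition Φ(H) = H is equivalent to σΦ = τσ with τ ∈ Aut(Γ).

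The homomorphism α ↦ Φ_α has kernel Aut_D(A) and the continuous section Φ ↦ Φ_\*. It remains to show that it is continuous. For pointwise nonnegative a ∈ C_c(V), the function (Φ_α)_\*a is the pointwise modulus of α(a). A function in C_c(G) supported in a union of two bisections has norm at most twice its supremum norm. Hence

$$\|(\Phi_\alpha)_*a-(\Phi_\beta)_*a\|\le2\,\|\alpha(a)-\beta(a)\| .$$

Such functions a span a dense subspace of A, so continuity follows. ∎
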